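\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{automata}

\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{\textbf{A short proof that the Bondarenko--D'Angeli--Rodaro automaton
generates $\Z_3\wr\Z$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short linear algebra proof that the bireversible automaton of Bondarenko,
D'Angeli and Rodaro generates the lamplighter group $\Z_3\wr\Z$. It uses neither the dual
automaton nor power series.

\vspace{0.2cm}\textit{2020 Mathematics Subject Classification}: 20F65, 20E08, 20M35
\end{abstract}

\section{Introduction}

Lamplighter groups are among the basic examples of groups generated by finite automata.
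The first realization, that of $\Z_2\wr\Z$, was used by Grigorchuk and \.{Z}uk \cite{GZ}
to compute the spectrum of a random walk on this group. Grigorchuk, Nekrashevych and
Sushchansky \cite{GNS} explained it by means of affine maps of a ring of power series, and
Silva and Steinberg \cite{SilSt} extended this method to all finite abelian groups of
lamps. General affine automorphisms of rooted trees were studied by Savchuk and Sidki
\cite{SavSid}.

Bireversible automata, introduced in \cite{MNS}, were at first associated with groups of
a different kind, such as the free groups of Glasner and Mozes \cite{GM}. Bondarenko,
D'Angeli and Rodaro \cite{BDR} discovered that a lamplighter group also occurs in this
class. Their example is the automaton $A$ in Figure~\ref{fig}, and the purpose of this
note is to give a simpler proof of their result.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[shorten >=1pt,auto,semithick]
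  \node[state] (a) at (0,0) {$a$};
  \node[state] (b) at (2.5,3.8) {$b$};
  \node[state] (c) at (5,0) {$c$};
  \path[->]
    (a) edge [loop left]    node {$1|1$} (a)
        edge [bend left=14] node {$2|3$} (b)
        edge [bend left=14] node {$3|2$} (c)
    (b) edge [bend left=14] node {$1|3$} (c)
        edge [bend left=14] node {$2|2$} (a)
        edge [loop above]   node {$3|1$} (b)
    (c) edge [bend left=14] node {$1|2$} (b)
        edge [loop right]   node {$2|1$} (c)
        edge [bend left=14] node {$3|3$} (a);
\end{tikzpicture}
\caption{The automaton $A$ of \cite{BDR}}\label{fig}
\end{figure}

\begin{theorem}[\cite{BDR}]\label{thm}
The states of $A$ generate a group $G_A$ isomorphic to $\Z_3\wr\Z$.
\end{theorem}

We know of two earlier approaches. The proof in \cite{BDR} finds the relations by wreath
recursions. To exclude further relations it establishes transitivity on the levels of the
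tree, passes to the dual automaton, and shows that $a,b,c$ generate a free semigroup.
Nowak, Oliynyk and Prokhorchuk \cite{NOP} follow the same scheme for a family of automata
given by linear rules.

The second approach is shorter and is the closest to this note. It is due to Skipper and
Steinberg \cite[Section~3]{SkSt}, who report an earlier announcement by Bondarenko and
Savchuk; see also \cite{AS,Fr}. For the automaton $A$ it runs as follows. One identifies
sequences with elements of $\Z_3[[t]]$, computes the sections of multiplication by the
series $f=(t-1)/(t+1)$, and recognizes them as the states of $A$. One then proves that
the powers of $f$ are linearly independent, by clearing denominators and evaluating at
$t=1$.

From these works we take the idea of treating the states as affine maps, together with
the routine last step that assembles the semidirect product. The simplification is that
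the affine maps never have to be computed. They are affine because the rules of $A$ are
linear, and the required independence follows from one observation, which is read off two
consecutive arrows: \emph{the map $w\mapsto w+a(w)$ moves the first non-zero term of a
sequence exactly one place to the right.} From there the argument is the familiar one for
a Jordan block. No result from the literature is used in the proof.

\section{Preliminaries}

An automaton over a finite alphabet $X$ has, for each state $q$ and each letter $x$, a
single arrow $q\xrightarrow{x|y}q'$. Its states act on the set $X^{\mathbb{N}}$ of
sequences $x_0x_1x_2\ldots$ by the recursive rule $q(xw)=y\,q'(w)$. If $x\mapsto y$ is a
permutation of $X$ at every state, as it is for $A$, then the states are bijections of
$X^{\mathbb{N}}$, and the group of the automaton is the group they generate. Finite words
give the same group, since they are the prefixes of sequences. We compose maps from right
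to left.

We regard $\Z_3=\Z/3\Z$ as a field. The lamplighter group $\Z_3\wr\Z$ is the semidirect
product $U\rtimes\Z$, where $U$ is a vector space over $\Z_3$ with a basis
$(e_n)_{n\in\Z}$ and the generator of $\Z$ acts by the shift $e_n\mapsto e_{n+1}$.

\section{Proof of Theorem~\ref{thm}}

Rename the letters $1,2,3$ as $0,1,2\in\Z_3$, in this order, and put $q_0=a$, $q_1=c$,
$q_2=b$. The output letters and next states in Figure~\ref{fig} become
\[
\begin{array}{c|ccc}
      & x=0     & x=1     & x=2\\ \hline
q_0=a & 0,\ q_0 & 2,\ q_2 & 1,\ q_1\\
q_1=c & 1,\ q_2 & 0,\ q_1 & 2,\ q_0\\
q_2=b & 2,\ q_1 & 1,\ q_0 & 0,\ q_2
\end{array}
\]
In other words, the arrows of $A$ are
\begin{equation}\label{rule}
q_s\xrightarrow{\ x\,|\,s-x\ }q_{-s-x},\qquad s,x\in\Z_3.
\end{equation}
Let $V=\Z_3^{\mathbb{N}}$ be the vector space of all sequences. The output and the next
state in (\ref{rule}) are linear in $(s,x)$. By induction on the position, every term of
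$q_s(w)$ is therefore linear in $(s,w)\in\Z_3\times V$. Hence $a=q_0$ is a linear
bijection of $V$, and
\begin{equation}\label{affine}
q_s(w)=a(w)+sv,\qquad\text{where } v=q_1(0,0,\ldots)=(1,\ldots).
\end{equation}

\begin{lemma}\label{lem}
The vectors $a^nv$, $n\in\Z$, are linearly independent.
\end{lemma}
\begin{proof}
The state $a$ copies initial zeros, and on reading $x$ it passes to $q_{-x}$. Thus, for
every $k\geq0$,
\[
\begin{array}{rcl}
w&=&(0^k,\ x,\ y,\ \ldots)\qquad\text{gives}\\[2pt]
a(w)&=&(0^k,\ -x,\ -x-y,\ \ldots),\\[2pt]
(1+a)w&=&(0^k,\ 0,\ -x,\ \ldots),
\end{array}
\]
where $0^k$ stands for $k$ zeros. It follows that $(1+a)^kv=(0^k,\pm1,\ldots)$.

A linear dependence among the $a^nv$ would give, after applying a power of $a$, a
non-zero polynomial $P$ with $P(a)v=0$. Expand it as $P(T)=\sum_k c_k(1+T)^k$ and take
the least $k$ with $c_k\neq0$. Then $P(a)v=(0^k,\pm c_k,\ldots)\neq0$, a contradiction.
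\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Write $\tau_u$ for the translation $w\mapsto w+u$ of $V$. By (\ref{affine}) we have
$q_s=\tau_{sv}a$, so $G_A$ is generated by $a$ and the $\tau_{sv}$. Since $a$ is linear,
$a\tau_ua^{-1}=\tau_{au}$. Hence $G_A=N\langle a\rangle$, where $N$ is the normal subgroup
of translations by vectors in the span $U$ of all $a^nv$, $n\in\Z$. Powers of $a$ fix the
zero vector and non-trivial translations do not, so $G_A\cong U\rtimes\langle a\rangle$.
By Lemma~\ref{lem} the vectors $e_n=a^nv$ form a basis of $U$. The map $a$ shifts this
basis, and in particular has infinite order. Therefore $G_A\cong\Z_3\wr\Z$.
\end{proof}

\begin{remark}
The two facts used in \cite{BDR} to exclude further relations now come as consequences.
The semigroup generated by $a,b,c$ is free, because $q_{s_0}q_{s_1}\cdots q_{s_{n-1}}$ is
the map $w\mapsto a^nw+\sum_i s_ie_i$, which determines $n$ and all the $s_i$. The
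subgroup $N$ is transitive on words of length $n$, because the prefixes of length $n$ of
the vectors $(1+a)^kv\in U$, $0\leq k<n$, form a triangular basis of $\Z_3^n$.
\end{remark}

The proof does not owe its brevity to the small size of $A$. It also gives the following
statement, which up to renaming the states is the lamplighter theorem of
\cite[Section~3]{SkSt}. The reduction to local rings made there is not needed.

\begin{proposition}\label{prop}
Let $R\neq0$ be a finite commutative ring with identity, let $p,r,\ell$ be units of $R$,
and let $m\in R$. The automaton with arrows
\[
q_s\xrightarrow{\ x\,|\,ps+rx\ }q_{ms+\ell x},\qquad s,x\in R,
\]
generates the group $(R,+)\wr\Z$.
\end{proposition}
\begin{proof}
The states are bijections since $r$ is a unit. As before, $a=q_0$ is $R$-linear and
$q_s(w)=a(w)+sv$, now with $v=(p,\ldots)$. The map $a$ sends $(0^k,x,y,\ldots)$ to
$(0^k,rx,p\ell x+ry,\ldots)$, so $a-r$ sends it to $(0^{k+1},p\ell x,\ldots)$. Thus
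$(a-r)^kv$ begins with $k$ zeros followed by a unit. Expanding polynomials in powers of
$T-r$, we see as in Lemma~\ref{lem} that the $a^nv$, $n\in\Z$, are linearly independent
over $R$. The proof of Theorem~\ref{thm} now applies, with $U$ the free $R$-module on
these vectors.
\end{proof}

Every non-trivial finite abelian group is the additive group of such a ring, so the case
$p=r=m=1$, $\ell=-1$ is the main theorem of \cite{NOP}.

\end{document}
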